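\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nub}{\bar\nu}
\newcommand{\Mm}{\mathrm{\underline{Max}\;mult}_X}
\newcommand{\Hord}{\mathrm{H\text{-}ord}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Sl}{sl}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Parrafo}[Thm]{\ }
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{Thm}

\begin{document}

\title{Nash multiplicity sequences and the Samuel slope}
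\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bravo, Encinas and Pascual-Escudero proved that, on a variety over a perfect field, Hironaka's order function is the least normalized time for which the multiplicity persists along an arc. We solve the corresponding problem for every formally equidimensional Noetherian local ring, including those of mixed characteristic. The least time is the Samuel slope, and the times that occur are all the rational numbers in an interval. At a closed point of a variety over a perfect field we find both ends of the interval. In positive characteristic the lower end depends on whether scalars are extended to the residue field of the arc. With the extension it is Hironaka's order function, and without it, it is the finer invariant $\Hord$ of Benito and Villamayor.
\end{abstract}

\section*{Introduction}

An arc through a singular point directs a sequence of blow ups, and the multiplicities met along the way form its Nash multiplicity sequence. Bravo, Encinas and Pascual-Escudero showed that the first drops of these sequences determine Hironaka's order function, the main invariant of constructive resolution. They did so in characteristic zero in \cite{BEP1}, and over perfect fields in \cite{BEP2}. Their proofs rely on differential operators and on finite projections to smooth varieties. Blow ups and multiplicities make sense without these tools, and we ask what the sequences measure on an arbitrary local ring.

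\medskip
\noindent{\bf Arcs and Nash multiplicity sequences}
\medskip

The sequences were introduced by Lejeune-Jalabert for hypersurfaces \cite{LJ}. Hickel's construction \cite{Hi} applies to any local ring $(A,\m)$. An arc is a local homomorphism $\varphi$ from $A$ to a discrete valuation ring with a uniformizer $t$. Extend it to $A[T]$ by $T\mapsto t$, and blow up its center repeatedly. The multiplicities of the centers satisfy
$$m_0\geq m_1\geq m_2\geq\cdots,$$
and the \emph{persistence} $\rho_\varphi$ is the first index at which they drop. If $\varphi_N$ is obtained by taking an $N$-th root of $t$, and $\nu(\varphi)$ is the order of $\varphi(\m)$, we put
$$\bar r_\varphi=\frac1{\nu(\varphi)}\lim_{N\to\infty}\frac{\rho_{\varphi_N}}N .$$
Let $\Phi(A)$ be the set of finite values of $\bar r_\varphi$.

The centers need not be closed points. For an arc with values in $K[[t]]$ on a variety $X$ over $k$, the computations in \cite{BEP2} are made on $X\times_k\Spec K[[t]]$, where all centers become rational. We write $\Phi_{X,\xi}$ for the set obtained in that way at a point $\xi$. In positive characteristic the extension of scalars can change the sequence (Example \ref{cusp}), so the two sets have to be distinguished.

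\medskip
\noindent{\bf Hironaka's order function and the Samuel slope}
\medskip

Let $\xi$ be a point of maximum multiplicity of a singular $d$-dimensional variety over a perfect field. The main result of \cite{BEP2} is
$$\min\Phi_{X,\xi}=\ord^{(d)}_\xi(X).$$
In \cite{BEP3} the arcs attaining the minimum are located in contact loci. In characteristic zero, $\Phi_{X,\xi}$ is bounded exactly when $\xi$ is isolated in the maximum multiplicity locus \cite{PE}, and its supremum can be read on a log resolution \cite{BEP3}.

In positive characteristic $\ord^{(d)}$ is too coarse for resolution, and \cite[Remark 6.2]{BEP2} suggests looking for refinements by means of arcs. One refinement is the function $\Hord^{(d)}$ of Benito and Villamayor \cite{BV}. Benito, Bravo and Encinas defined the \emph{Samuel slope} $\Sl(A)$ of any local ring \cite{BBE1}. They proved in \cite{BBE2} that, at a singular point of a variety over a perfect field,
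$$\Sl(\mathcal O_{X,\xi})=\Hord^{(d)}_X(\xi)\leq\ord^{(d)}_\xi(X),$$
with equality in characteristic zero.

\medskip
\noindent{\bf About the results in this paper}
\medskip

Our main theorem needs no base field and no hypothesis on the residue field, and it describes the whole set of values.

\medskip
\noindent{\bf Theorem \ref{main}} (short form). \emph{Let $A$ be a formally equidimensional Noetherian local ring of positive dimension and finite Samuel slope. Then
$$\min\Phi(A)=\Sl(A),$$
and $\Phi(A)$ is the set of all rational numbers in an interval.}
\medskip

For an excellent ring, the slope is finite unless $A_{\rm red}$ is regular \cite{BBE2}. In the setting of \cite{BEP2} we also find the other end of the interval. It is a \L ojasiewicz exponent $L\in\Q\cup\{\infty\}$, defined in \ref{varieties}.

\medskip
\noindent{\bf Theorem \ref{mainvar}} (short form). \emph{For $X$ and $\xi$ as above, and with $\xi$ closed in the second equality,}
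$$\Phi_{X,\xi}=\Q\cap[\ord^{(d)}_\xi(X),L],\qquad \Phi(\mathcal O_{X,\xi})=\Q\cap[\Hord^{(d)}_X(\xi),L].$$

Thus the refinement $\Hord^{(d)}$ can be read from Nash multiplicity sequences alone. For a general ring we determine the upper end only when the closed point is not isolated in the maximum multiplicity locus (see Remark \ref{scope}).

Two ideas come from Hironaka. The blow ups directed by the arcs that attain our minimum are those of \emph{Hironaka's trick} \cite{Hir2}, which Cossart, Jannsen and Schober use to prove the invariance of numbers attached to the characteristic polyhedron \cite{CJS}. The changes of coordinates in section \ref{weights} imitate his dissolution of vertices \cite{Hir1}. To obtain the intermediate values we follow an arc for a while and then leave it in a generic direction. Such a path is realized by an arc thanks to Epp's theorem \cite{Epp}, which we carry to mixed characteristic by truncation, in the spirit of \cite{De}.

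\medskip
\noindent{\bf How the paper is organized}
\medskip

Section \ref{prelim} collects the commutative algebra. In section \ref{nash} we define the order of contact of an arc and prove that it is rational. Generic arcs are studied in section \ref{generic}, and the weighted orders that interpolate between them in section \ref{weights}. Theorem \ref{main} is proved in section \ref{mainsec}, and varieties are treated in section \ref{varsec}.

\section{Multiplicities and the Samuel slope}\label{prelim}

\begin{Parrafo}{\bf Notation and assumptions.}
Rings are Noetherian. Throughout, $(A,\m,k)$ is a local ring of dimension $d\geq1$ and multiplicity $m=e(A)$. It is \emph{formally equidimensional}, that is, its completion is equidimensional. Set $A_0=A[T]_{(\m,T)}$. A \emph{model} is a localization of a finitely generated $A_0$-subalgebra of $A_0[1/T]$, in which $T$ is not a unit. Local models are understood to dominate $A_0$.

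A \emph{valuation} of a ring is a positive multiple of a discrete valuation on its quotient by a minimal prime. Letters such as $y,z$ denote finite tuples. The value of an order function on a tuple or an ideal is the least value on its members, and is $\infty$ on the empty tuple.
\end{Parrafo}

\begin{Parrafo}\label{facts}{\bf Standard facts.}
Let $(B,\n,\kappa)$ be a formally equidimensional local ring. For the following see \cite[Chapters 5, 6, 10, 11 and Appendix B]{HS} and \cite[40.1]{Na}.
\begin{enumerate}
\item[(a)] Let $f$ lie in no minimal prime, and let $C\subset B[1/f]$ be a finitely generated $B$-algebra. The local rings of $C$ are formally equidimensional, and $\dim C_Q=\dim B-\operatorname{trdeg}_\kappa k(Q)$ for $Q$ over $\n$. The ring $\gr_\n(B)$ is equidimensional.
\item[(b)] If $T\in\n$ is a nonzerodivisor, then $e(B)\leq e(B/TB)$. If moreover $(T,z)$ is a system of parameters, then $e(T^j,z)=j\,e(z;B/TB)$. If $B$ is excellent, then $e(B_\p)\leq e(B)$ for all primes $\p$.
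\item[(c)] (Rees) For $\n$-primary ideals $J\subset I$, one has $e(J)=e(I)$ if and only if $I\subset\overline J$.
\item[(d)] Let $I\subset\n$ lie in no minimal prime. The asymptotic Samuel function $\nub_I(f)$ is the infimum of $v(f)/v(I)$ over the valuations centered at $\n$. It is also the minimum over the finitely many Rees valuations of $I$. One has $f\in\overline{I^a}$ if and only if $\nub_I(f)\geq a$. The function is unchanged by finite extensions and by faithfully flat ones.
\item[(e)] The Rees valuations of $I$ are the valuations centered at the generic points of the exceptional divisor of the blow up of $I$. In particular, on a model, $\nub_T$ can be computed after localizing at the minimal primes of $T$.
\end{enumerate}
\end{Parrafo}

\begin{Def}
The \emph{Samuel slope} $\Sl(A)$ is the supremum of $\nub_\m(y)$ over all expressions $\m=(x_1,\dots,x_d,y)$.
\end{Def}

If $\nub_\m(y)>1$, then $x$ generates a reduction of $\m$, and a minimal set of generators is obtained by discarding members of $y$. So this is the invariant of \cite{BBE1}. A finite supremum is attained, because $\nub_\m$ has a discrete set of values.

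\begin{Lemma}\label{cone}
Let $B$ be as in \ref{facts}, and let $\mathfrak P$ be a minimal prime of $\gr_\n(B)$. Then $\len\gr_\n(B)_{\mathfrak P}\leq e(B)$. If equality holds, then $\gr_\n(B)_{\rm red}$ is a polynomial ring, and hence $\Sl(B)>1$.
\end{Lemma}

\begin{proof}
By equidimensionality, $e(B)$ is the sum of these lengths, each multiplied by the degree of $\gr_\n(B)/\mathfrak P$. A standard graded domain of degree one is a polynomial ring. An element of $\n$ with nilpotent class in degree one has $\nub_\n>1$.
\end{proof}

\begin{Def}
A \emph{tube} is a model $C$ with a tuple $y$ such that $P=(T,y)$ is the radical of $TC$, the ring $C/P$ is a regular domain, and $\len(C_P/TC_P)=m$. Its \emph{width} is $\nub_T(y)>0$.
\end{Def}

\begin{Lemma}\label{chart}
Let $(B,\n,\kappa)$ be a local model with a system of parameters $(T,z)$ of multiplicity $m$. Let $I=(T^j,z)$, with $j\geq1$.
\begin{enumerate}
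\item[(i)] A Rees valuation of $I$, scaled so that $v(T)=1$, has values in $\frac1{m!}\Z$. It satisfies $v(z_\mu)=j$ for all $\mu$, and the residues of the $z_\mu/T^j$ are algebraically independent over $\kappa$.
\item[(ii)] Suppose $\n=(T,z,y)$ and $\nub_I(y)>1$. Then $C=B[z/T^j,y/T^j]$ is a tube with the tuple $y/T^j$. The ring $C/P$ is the polynomial ring over $\kappa$ in the classes of $z/T^j$, and $\nub_{TC}=j\,\nub_I$ on $B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $I'$ be $I$ in (i) and $I+(y)$ in (ii). Then $I$ is a reduction of $I'$, and the classes of $y$ in $\gr_{I'}(B)$ are nilpotent. So $\gr_{I'}(B)_{\rm red}$ is generated over $\kappa$ by the classes of $T^j$ and $z$. By dimension, it is the polynomial ring in them.

The exceptional divisor of $I'$ is therefore irreducible, of generic length $e(I')=jm$. The local ring $D$ of the blow up at its generic point has residue field $\kappa(z/T^j)$, and $\len(D/TD)=m$. By \ref{facts}(e), the Rees valuations of $I'$ are those of $TD$. With value group $\Z$ they satisfy $v(T)\leq m$.

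It remains to see that $(T,y/T^j)$ is the radical of $TC$ in (ii). This holds because $\n\subset TC$, so that $C/(T,y/T^j)$ is generated over $\kappa$ by the classes of $z/T^j$.
\end{proof}

\section{Arcs, persistence, and the order of contact}\label{nash}

\begin{Def}
An \emph{arc} on $A$ is a local homomorphism $\varphi:A\to R$ to a discrete valuation ring with a chosen uniformizer $t$, such that $\varphi(\m)\neq0$. Its \emph{order} is $\nu(\varphi)=\ord_t\varphi(\m)$. Let $\Gamma$ be the extension of $\varphi$ with $\Gamma(T)=t$. The arc \emph{passes through} a local model $B$ if $\Gamma$ induces a local homomorphism $B\to R$.
\end{Def}

\begin{Parrafo}\label{sequence}{\bf The Nash multiplicity sequence.}
Starting from $A_0$, define local models $(A_i,\m_i)=A_i(\varphi)$ by letting $A_{i+1}$ be the localization of $A_i[\m_i/T]$ through which $\varphi$ passes. Put $m_i=e(A_i)$. Since $A_{i+1}/TA_{i+1}$ is a local ring of $\operatorname{Proj}\gr_{\m_i}(A_i)$, \ref{facts}(b) gives
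\begin{equation}\label{chain}
m=e(A_0/T)=m_0\geq e(A_1/T)\geq m_1\geq e(A_2/T)\geq\cdots.
\end{equation}
The \emph{persistence} is $\rho_\varphi=\inf\{i: m_i<m\}\in\mathbb N\cup\{\infty\}$.

Let $D$ be the localization of $A_{l-1}[\m_{l-1}/T]$ at any prime containing $T$. Then $D$ dominates $A_{l-1}$. So an arc $\psi$ through $D$ has $A_i(\psi)=A_i(\varphi)$ for $i<l$, and $A_l(\psi)=D$.
\end{Parrafo}

\begin{Parrafo}\label{etale}{\bf Extensions of the ring.}
Let $A\to A^*$ be flat and local, with $\m A^*$ maximal and with separable algebraic residue extension. For an arc on $A^*$ and its restriction to $A$, the maps $A_i\to A_i^*$ have the same three properties. This follows by induction: the blow up of $\m_i$ commutes with this flat base change, and the local rings of the fibers are separable algebraic field extensions. So the numbers in (\ref{chain}) are the same for both arcs.

In particular we may take for $A^*$ the completion of the strict henselization of $A$, which is again formally equidimensional. Every arc extends to it, with values in the completed strict henselization of $R$. Thus, in statements about Nash multiplicity sequences, we may assume that $A$ is complete and $k$ is separably closed.
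\end{Parrafo}

\begin{Lemma}\label{sums}
Let $\mathfrak a\subset A_i$ be an ideal with $\mathfrak a+(T)=\m_i$ and $\Gamma(\mathfrak a)\subset t^JR$, where $J\geq1$. For $j\leq J$ the ring $A_{i+j}$ is a localization of $A_i[\mathfrak a/T^j]$, at the ideal $(T,\mathfrak a/T^j)$ if $j<J$. Moreover
$$m_i+\dots+m_{i+J-1}=e(\mathfrak a+(T^J)).$$
\end{Lemma}

\begin{proof}
The first assertion follows by induction on $j$. Put $I_j=\mathfrak a+(T^j)$, and let $1\leq j<J$. On the blow up of $I_j$, the ideal $I_{j+1}$ is the product of $I_j$ and the ideal of the rational point whose local ring is $A_{i+j}$. Hence, for each $b$ and all $a\gg0$,
$$\len(A_i/I_j^aI_{j+1}^b)=\len(A_i/I_j^{a+b})+\len(A_{i+j}/\m_{i+j}^b).$$
Each term is polynomial for large $a$ and $b$ \cite[\S17.4]{HS}, and $\dim A_{i+j}=\dim A_i$. Comparing coefficients of $b^{\dim A_i}$ gives $e(I_{j+1})=e(I_j)+m_{i+j}$.
\end{proof}

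\begin{Parrafo}\label{levels}{\bf Changes of parameter.}
A \emph{level} of degree $N\geq1$ is a polynomial $h=\tau^Nu(\tau)\in A[\tau]$ with $u(0)$ a unit. For a local model $(B,\n)$ put
$$B^h=\big(B[\tau]/(T-h)\big)_{(\n,\tau)}.$$
This is a local model with respect to the variable $\tau$. It is faithfully flat over $B$, and $B^h/\tau B^h=B/TB$. The same construction applied to $(R,t)$ gives a discrete valuation ring with uniformizer $\tau$. We obtain an arc $\varphi^h$ of order $N\nu(\varphi)$, which passes through $B^h$ if $\varphi$ passes through $B$. Levels can be composed, and a composite $h\circ h'$ is called \emph{higher} than $h$.

Apply Lemma \ref{sums} to $\varphi^h$, with $\mathfrak a=\m_iA_i^h$ and $J=N$. By induction on $i$ we find that $A_{Ni}(\varphi^h)=A_i^h$. For $1\leq j\leq N$, the ring $A_{Ni+j}(\varphi^h)$ is a localization of $A_i^h[\m_i/\tau^j]$.
\end{Parrafo}

\begin{Prop}\label{contact}
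For each arc there is a number $r_\varphi\in\Q\cup\{\infty\}$ such that $\rho_{\varphi^h}=\lfloor Nr_\varphi\rfloor$ for every level $h$, where $N$ is its degree. Moreover:
\begin{enumerate}
\item[(i)] if $e(A_i/T)<m$, then $r_\varphi\leq i$;
\item[(ii)] if $\dim A_i=1$, $e(A_i/T)=m$ and $\nub_T(\m_i)<1$, then $r_\varphi=i+\nub_T(\m_i)$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \ref{etale} we may assume that $k$ is infinite. If $e(A_i/T)=m$ for all $i$, then $r_\varphi=\infty$ works. Otherwise let $i$ be the last index with $e(A_i/T)=m$. By \ref{levels} and (\ref{chain}),
$$Ni\leq\rho_{\varphi^h}\leq N(i+1).$$
Write $(B,\n)=(A_i,\m_i)$. Let $z$ lift a minimal reduction of $\n/TB$, so that $e(T,z)=m$.

Let $1\leq J\leq N$. By Lemma \ref{sums}, $\rho_{\varphi^h}\geq Ni+J$ if and only if $e(\n B^h+(\tau^J))=Jm$. Since $e(\tau^J,z)=Jm$, Rees's theorem shows that this means $\n\subset\overline{(\tau^J,z)}$. The valuations of $B$ centered at $\n$ are the restrictions of those of $B^h$ centered at its maximal ideal. So the condition is that $v(\n)\geq\min\{\frac JNv(T),v(z)\}$ for all of them. Equivalently, $J/N\leq\lambda$, where
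$$\lambda=\inf\Big(\{1\}\cup\{v(\n)/v(T): v(z)>v(\n)\}\Big).$$
Thus $r_\varphi=i+\lambda$ has the required property, and (i) holds.

The valuations with $v(z)>v(\n)$ are those centered, on the blow up of $\n$, at points where $z$ does not generate the exceptional ideal. At each such point the infimum of $v(\n)/v(T)$ is $\nub_T(\n)$, computed in the local ring of the point. It is therefore one of the finitely many numbers $w(\n)/w(T)$, with $w$ a Rees valuation of $T$ on an affine chart. Hence $\lambda$ is rational.

In (ii), $T$ is not a reduction of $\m_i$, so $m_i<m$ and $i$ is the last index above. The tuple $z$ is empty, and $\lambda=\nub_T(\m_i)$.
\end{proof}

\begin{Def}
We call $r_\varphi$ the \emph{order of contact} of $\varphi$, and put $\bar r_\varphi=r_\varphi/\nu(\varphi)$. We denote by $\Phi(A)$ the set of finite values of $\bar r_\varphi$.
\end{Def}

Note that $r_{\varphi^h}=Nr_\varphi$. Taking $h=\tau^N$ recovers the limit in the Introduction.

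\section{Generic arcs}\label{generic}

\begin{Lemma}\label{tube}
Let $(C,y)$ be a tube of width $s$, and let $\varphi$ be an arc such that $A_l$ is a localization of $C$.
\begin{enumerate}
\item[(i)] $r_\varphi\geq l+s$.
\item[(ii)] Suppose $A_l=C_P$ and $r_\varphi>l+s$. Then $s$ is an integer, and there are $c_\mu\in C$ with $\nub_T(y_\mu-c_\mu T^s)>s$ for all $\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $z$ lift a regular system of parameters of $A_l/PA_l$. Then $\m_l=(T,z,y)$, and the associativity formula gives $e(A_l/T)=e(T,z)=m$. So $\rho_\varphi\geq l$. If $s\geq1$, then $(T,z)$ is a reduction of $\m_l$ and $m_l=m$. If $s>1$, then $(A_l[\m_l/T],y/T)$ is a tube of width at least $s-1$, by Lemma \ref{chart}. Induction gives $\rho_\varphi\geq l+\lfloor s\rfloor$. Now apply this to $\varphi^h$ and the tube $(A_l^h,y)$, which has width $Ns$, and let $N\to\infty$.

(ii) Let $D=C_P$, and put $D_j=D[y/T^j]$ for integers $0\leq j\leq s$. The $D$-module $D_j/D$ has finite length, so $\len_D(D_j/TD_j)=m$. If $j<s$, then $D_j$ is local, with maximal ideal $(T,y/T^j)$ and residue field $k(P)$. Hence $D_j=A_{l+j}$. If $s$ were not an integer, Proposition \ref{contact}(ii) at the index $l+\lfloor s\rfloor$ would give $r_\varphi=l+s$.

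So $s$ is an integer, and $A_{l+s}$ is a localization of $D_s$. By Proposition \ref{contact}(i), $\len(A_{l+s}/T)=m$. Since $\len_D(D_s/TD_s)=m$, the ring $D_s$ is local with residue field $k(P)$. The element $y_\mu/T^s$ is integral over $C$, so its residue is integral over the normal domain $C/P$. It is therefore the residue of some $c_\mu\in C$. Then $\nub_T(y_\mu/T^s-c_\mu)>0$ in $D_s$, and \ref{facts}(e) gives the assertion in $C$.
\end{proof}

\begin{Prop}\label{minimum}
An arc of order $n$ satisfies $r_\varphi\geq n\Sl(A)$, with equality if $\dim A_n=1$. Each Rees valuation of $\m$ is induced by an arc with $\dim A_n=1$.
\end{Prop}

\begin{proof}
Put $\delta=\Sl(A)$. By Lemma \ref{sums}, $m_0+\dots+m_{n-1}=e(\m A_0+(T^n))=nm$, so $r_\varphi\geq n$. Also $A_n$ is a localization of $C=A_0[\m/T^n]$, and $C/TC=\gr_\m(A)$.

Suppose $\m=(x,y)$, where $x$ has $d$ members and $\nub_\m(y)>1$. The function $\nub_{(T^n,x)}$ restricts to $\nub_\m$ on $A$. By Lemma \ref{chart}, $(C,y/T^n)$ is a tube of width $n\nub_\m(y)-n$. So Lemma \ref{tube}(i) gives $r_\varphi\geq n\nub_\m(y)$. This proves the inequality.

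Now let $\dim A_n=1$ and $\delta<\infty$. If $\delta=1$, then $\len(A_n/T)<m$ by Lemma \ref{cone}, so $r_\varphi\leq n$. If $\delta>1$, choose $y$ with $\nub_\m(y)=\delta$, and suppose $r_\varphi>n\delta$. By Lemma \ref{tube}(ii), $n\delta$ is an integer and there are polynomials $F_\mu$ over $A$ such that
$$y_\mu/T^{n\delta}-F_\mu(x/T^n)$$
lies in the radical of $T$ in the ring $A[T,\m/T^n,y/T^{n\delta}]$. This ring is graded by the powers of $T$, and the radical is homogeneous. Let $H_\mu$ be the part of degree $\delta$ of $F_\mu$, which is zero if $\delta\notin\Z$. Taking components of degree $-n\delta$ gives $\nub_\m(y_\mu-H_\mu(x))>\delta$ for all $\mu$. Since $\m=(x,y-H(x))$, this contradicts the definition of $\delta$.

Finally, let $V$ be a Rees valuation ring of $\m$ with uniformizer $\pi$. Take $R=V[X]_{(\pi)}$ and $t=X\pi$. The center of this arc in $C/TC=\gr_\m(A)$ is the kernel of a graded homomorphism to $k(V)[X^{-1}]$. It is the homogeneous prime defining the center of $V$ on the blow up of $\m$, which is minimal by \ref{facts}(e). So $\dim A_n=1$.
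\end{proof}

We will need arcs through other one-dimensional models. The difficulty is that $T$ must become a uniformizer.

\begin{Parrafo}\label{epp}{\bf Epp's theorem} (\cite{Epp}, corrected in \cite{Ku}).
Let $V\subset S$ be an extension of complete discrete valuation rings of residue characteristic $p>0$, and let $\kappa$ be the residue field of $S$. Suppose that $\bigcap_i\kappa^{p^i}$ is separable algebraic over the residue field of $V$. Then $V$ has a finite extension $V'$ whose uniformizers remain uniformizers in the normalized compositum of $S$ and $V'$.
\end{Parrafo}

\begin{Lemma}\label{realize}
Suppose that $A$ is complete and $k$ is separably closed. For every one-dimensional local model $D$ there are a level $h$ and an arc through $D^h$.
\end{Lemma}

\begin{proof}
Let $S$ be the completion of a Rees valuation ring of $TD$. Its residue field $\kappa$ is finitely generated over $k$. Write $D$ as a localization of $A_0[f_1/T^a,\dots,f_b/T^a]$. It suffices to find an extension $S\subset R$ of discrete valuation rings, a uniformizer $\tau$ of $R$ and a level $h$ such that
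\begin{equation}\label{approx}
h(\tau)\equiv T \pmod{T^{a+2}R}.
\end{equation}
Indeed, sending $T$ to $h(\tau)$ then changes the images of the $f_\mu/T^a$ only by non-units. So it defines a local homomorphism $D\to R$, which extends to $D^h$. Its kernel is a minimal prime, so $\m$ is not sent to zero.

If $\operatorname{char}k=0$, write $T=u\pi^N$ with $\pi$ a uniformizer of $S$. Adjoin an $N$-th root of $u$, and take $h=\tau^N$.

Let $\operatorname{char}k=p$. The field $k_0=\bigcap_ik^{p^i}$ is perfect. It is algebraically closed, because each $k^{p^i}$ is separably closed. We claim that $\bigcap_i\kappa^{p^i}=k_0$. A nonzero element $\alpha$ of the left side has value zero at all discrete valuations of $\kappa/k$. So $\alpha$ and its $p$-power roots lie in the algebraic closure of $k$ in $\kappa$. That field is finite and purely inseparable over $k$, whence $\alpha\in k_0$. The same holds for finite extensions of $\kappa$. We write $[c]$ for the unique multiplicative lift of $c\in k_0$ to any of the complete local rings considered. By uniqueness, it commutes with local homomorphisms.

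If $pS=0$, apply \ref{epp} to $k_0[[T]]\subset S$. Here $V'=k_0[[\tau]]$, so we obtain $R$ and $\tau$ with $T=\sum[c_i]\tau^i$. A truncation of this series, read in $A[\tau]$, satisfies (\ref{approx}).

Suppose $pS\neq0$, and choose $j$ with $p^{j+1}\in T^{a+2}S$. After a finite extension of $S$ we may assume that $T=T_1^{p^j}$ and $p\in\m_S^2$. There is an isomorphism $S/pS\cong S^\flat/(\pi^\epsilon)$, where $S^\flat=\kappa[[\pi]]$. Lift the class of $T_1$ to a nonzero element $T^\flat\in S^\flat$. By the previous case, there is a finite extension $R^\flat$ of $S^\flat$, with uniformizer $\tau$, in which $T^\flat=\sum[c_i]\tau^i$.

Since $R^\flat$ is regular, it is the quotient of $S^\flat[X_1,\dots,X_g]$, localized at a maximal ideal, by $g$ polynomials. Lift their classes modulo $\pi^\epsilon$ to $S[X_1,\dots,X_g]$, and let $R$ be the corresponding local quotient. Then
$$R/pR\cong R^\flat/(\pi^\epsilon),\qquad p\in\m_R^2,\qquad \dim R\geq1 .$$
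So $R$ is a discrete valuation ring extending $S$, and any lift of $\tau$ is a uniformizer. A truncation $h_1\in A[\tau]$ of $\sum[c_i]\tau^i$ satisfies $h_1(\tau)\equiv T_1$ modulo $p$. Hence $h=h_1^{p^j}$ satisfies $h(\tau)\equiv T$ modulo $p^{j+1}$, which gives (\ref{approx}).
\end{proof}

\section{Weighted orders}\label{weights}

\begin{Parrafo}\label{setting}{\bf Notation and setting.}
In this section $A$ is complete, and $(B,\n,\kappa)$ is the ring $A_i(\varphi)$ of some arc. We assume that $\n=(T,z,y^0)$, where $(T,z)$ is a system of parameters of multiplicity $m$ and $\nub_\n(y^0)>1$.

For $f\in B^h$ and rational $\theta\geq0$, put
$$w_\theta(f)=\inf\{v(f): v(T)\geq1,\ v(z)\geq\theta\},$$
where $v$ runs over the valuations centered at the maximal ideal. This does not change at higher levels. Let $N$ be the degree of $h$. Then $w_0=\nub_\tau/N$, and $w_\theta=\theta\,\nub_{(\tau^j,z)}$ for $\theta=j/N>0$. For $0<\theta\leq\theta'$ we have
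$$(\theta/\theta')\,w_{\theta'}\leq w_\theta\leq w_{\theta'},$$
so $w_\theta(f)$ is continuous in $\theta>0$.

Let $\theta=j/N>0$. By Lemma \ref{chart}(i), $w_\theta$ is the minimum of finitely many valuations with $v(T)=1$ and $v(z_\mu)=\theta$. It extends to $B^h[1/\tau]$, where its finite values lie in $\frac1{m!N}\Z$. For a finite sum over distinct multi-indices, with unit coefficients $c_\alpha$,
\begin{equation}\label{monomial}
w_\theta\Big(\sum c_\alpha\tau^{a_\alpha}z^\alpha\Big)=\min_\alpha\big(a_\alpha/N+\theta|\alpha|\big).
\end{equation}
\end{Parrafo}

\begin{Lemma}\label{concave}
For $f\in B^h$, the function $\theta\mapsto w_\theta(f)$ is concave on $\Q_{>0}$.
\end{Lemma}

\begin{proof}
We may assume that $z$ is not empty and that the function is finite. Let $0<\theta_0<\theta<\theta_1$. Raise the level so that all three lie in $\frac1N\Z$. Put $U=z_1/\tau^{N\theta_0}$ and $U'=\tau^{N\theta_1}/z_1$, and consider
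$$C=B^h[z/z_1,\,U,\,U']\subset B^h[1/\tau z_1].$$
The primes of $C$ containing $\tau$ lie over the maximal ideal of $B^h$. Those that also contain $U$ and $U'$ have height at least two, by \ref{facts}(a). Hence each Rees valuation of $\tau C$, scaled so that $v(T)=1$, satisfies $v(z)=v(z_1)\in\{\theta_0,\theta_1\}$.

Let $\alpha+\beta x$ be the affine function that agrees with $w_x(f)$ at $\theta_0$ and $\theta_1$. Let $M$ be a common denominator of $\alpha$ and $\beta$. The element $f^M/(T^{M\alpha}z_1^{M\beta})$ of $C[1/\tau]$ has non-negative value at all those Rees valuations. So it is integral over $C$. The valuations that compute $w_\theta$ are non-negative on $C$, and therefore $w_\theta(f)\geq\alpha+\beta\theta$.
\end{proof}

\begin{Parrafo}\label{frames}{\bf Frames.}
A \emph{frame} at level $h$ is a tuple $y$ in $B^h$ with $(T,z,y)=\n B^h$ and $w_1(y)>1$. For example, $y^0$ is a frame, and a frame remains one at higher levels. Let $\M(y)$ be the ideal generated by the monomials $\tau^az^\alpha$ such that
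$$a/N+\theta|\alpha|\geq w_\theta(y)\quad\text{for all }\theta\geq0 .$$
It is contained in $(T,z)$. An \emph{improvement} of $y$ is a tuple $y'$, at the same or a higher level, congruent to $y$ modulo $\M(y)$ at that level. It is a frame, and $w_\theta(y')\geq w_\theta(y)$ for all $\theta$. An improvement of $y'$ is an improvement of $y$.

Let $\theta=j/N\in(0,1]$. A frame satisfies $w_\theta(y)>\theta$. By Lemma \ref{chart}, $(B^h[\n/\tau^j],y/\tau^j)$ is a tube of width $Nw_\theta(y)-j$. Denote its local ring at $P$ by $D^h_\theta$. This ring does not depend on $y$, and its formation commutes with raising the level. By \ref{sequence} and \ref{levels}, an arc $\psi$ through $D_\theta^h$ has $A_{Ni+j}(\psi)=D^h_\theta$.

For an arc $\psi$ at level $h$ we write $G(\psi)=r_\psi/N-i$. This number is unchanged by raising the level.
\end{Parrafo}

\begin{Lemma}\label{dissolve}
Let $\theta=j/N\in(0,1]$, and let $\psi$ pass through $D^h_\theta$. Every frame $y$ at level $h$ or higher satisfies $w_\theta(y)\leq G(\psi)$. If the inequality is strict, then $y$ has an improvement $y'$ at its own level with $w_\theta(y')>w_\theta(y)$.
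\end{Lemma}

\begin{proof}
We may assume that $y$ is at level $h$. The inequality is Lemma \ref{tube}(i). Suppose it is strict. By Lemma \ref{tube}(ii), $a=Nw_\theta(y)$ is an integer, and there are elements
$$F_\mu=\sum_\alpha c_{\mu,\alpha}\,\tau^{a-j|\alpha|}z^\alpha\in B^h[1/\tau],$$
with unit coefficients, such that $w_\theta(y_\mu-F_\mu)>a/N$. It suffices to show that each monomial occurring in $F_\mu$ lies in $\M(y)$.

Let $F_\mu\neq0$. By continuity and (\ref{monomial}), $w_x(y_\mu)=w_x(F_\mu)$ for $x$ near $\theta$. So for each $\alpha$ that occurs, the concave function
$$x\longmapsto w_x(y_\mu)-\big((a-j|\alpha|)/N+x|\alpha|\big)$$
has a local maximum $0$ at $\theta$. It is therefore non-positive for all $x>0$. Letting $x\to0$ gives $(a-j|\alpha|)/N\geq w_0(y_\mu)\geq0$, as required.
\end{proof}

The next lemma controls what happens as $\theta$ tends to $0$.

\begin{Lemma}\label{endpoint}
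Let $D$ be the localization of $B$ at a minimal prime of $T$, and assume $i\geq1$. Let $\psi$ pass through $D^h$, and let $\sigma>0$ satisfy $G(\psi)<\sigma$. Then there are a frame $y$, at level $h$ or higher, and a number $\theta_0>0$ such that $w_\theta(y')<\sigma$ for all improvements $y'$ of $y$ and all $\theta\in(0,\theta_0]$.
\end{Lemma}

\begin{proof}
Raise the level so that $NG(\psi)\in\Z$. Let $y$ be a frame at level $h$ with $w_0(y)>0$. Then $(B^h,y)$ is a tube, because $B^h/(\tau,y)$ is regular with parameters $z$ and $e(\tau,z)=m$. Its local ring at $P$ is $D^h=A_{Ni}(\psi)$. By Lemma \ref{tube}, $Nw_0(y)$ is an integer not exceeding $NG(\psi)$.

We can therefore choose a frame $y$ at level $h$ for which the integer $a=Nw_0(y)\geq0$ is maximal, and $a/N<\sigma$. Put
$$B'=B^h[y/\tau^a],\qquad E=(B'/\tau B')_{\rm red}.$$
The ring $B'$ is finite over $B^h$. We claim that $E/zE\neq\kappa$.

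Suppose $E/zE=\kappa$. Then $E$ is a regular local ring with parameters $z$, and $B^h\to E$ is onto by Nakayama's lemma. So the class of $y_\mu/\tau^a$ is the image of an element $c_\mu\in B^h$ which is either zero, or a form in $z$ of some degree $b$ with at least one unit coefficient. We have $w_0(y_\mu-\tau^ac_\mu)>a/N$. If $c_\mu\neq0$, it follows from (\ref{monomial}) that $w_\theta(y_\mu)=a/N+b\theta$ for small $\theta>0$. By concavity, $w_\theta(y_\mu)\leq a/N+b\theta$ for all $\theta\geq0$. So $y-\tau^ac$ is an improvement of $y$ with larger $w_0$. This contradiction proves the claim.

The semilocal ring $E$ is reduced and excellent, hence analytically unramified. By a theorem of Rees \cite[Theorem 9.1.2]{HS}, there is $M\geq1$ with $\overline{(z)^ME}\subset zE$. Put $\theta_0=(\sigma-a/N)/M$.

Suppose that an improvement $y'$ satisfies $w_\theta(y')\geq\sigma$ for some $\theta\in(0,\theta_0]$. By flatness, raising the level changes neither $E$ nor $a/N$. So we may assume that $y'$ is at level $h$ and $\theta=j/N$. Since $\M(y)\subset(\tau^a)$, we have $B'=B^h[y'/\tau^a]$. Moreover $w_\theta(y'/\tau^a)\geq M\theta$. The ideal $(\tau^j,z)$ has the same Rees valuations in $B^h$ and in $B'$, so the members of $y'/\tau^a$ are integral over $(\tau^j,z)^MB'$. Their classes in $E$ thus lie in $zE$. Hence $E/zE$ is a nonzero quotient of $B^h/(\tau,z,y')=\kappa$, contrary to the claim.
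\end{proof}

\section{Nash multiplicity sequences and the Samuel slope}\label{mainsec}

\begin{Thm}\label{main}
Let $(A,\m)$ be a formally equidimensional Noetherian local ring of positive dimension, and let $\delta=\Sl(A)$.
\begin{enumerate}
\item Every arc satisfies $\bar r_\varphi\geq\delta$. Each Rees valuation of $\m$ is induced by an arc with $\bar r_\varphi=\delta$. In particular, $\min\Phi(A)=\delta$ if $\delta$ is finite.
\item If $\varphi$ is an arc and $q$ is a rational number with $\delta\leq q\leq\bar r_\varphi\leq\infty$, then $q\in\Phi(A)$. In particular, $\Phi(A)$ is the set of rational numbers in an interval.
\item If $A$ is excellent, $\delta$ is finite, and $e(A_\p)=e(A)$ for some prime $\p\neq\m$, then $\Phi(A)=\Q\cap[\delta,\infty)$.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{scope}
Equidimensionality cannot be dropped. The ring $k[[x,y,z]]/(xz,yz)$ has slope $1$, but its multiplicity is $1$ and cannot decrease.

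When the closed point is isolated in the maximum multiplicity locus, the theorem does not locate the upper end of the interval. We do so in Theorem \ref{mainvar} for closed points of varieties over perfect fields. For general excellent rings we have not proved that it is finite or rational.
\end{Rem}

\begin{Parrafo}\emph{Proof of Theorem \ref{main}.}
Part (1) is Proposition \ref{minimum}. By \ref{etale} and (1), neither $\Phi(A)$ nor $\delta$ changes on passing to the completed strict henselization. So for (2) we assume that $A$ is complete and $k$ is separably closed. Replacing $\varphi$ by some $\varphi^h$, we also assume that $s=qn$ is an integer, where $n=\nu(\varphi)$. Then $n\leq s\leq\rho_\varphi$.

\smallskip
\emph{Step 1: leaving $\varphi$ at integer times.}
For $n\leq l\leq s$, let $O_l$ be the localization of $A_l=A_l(\varphi)$ at a minimal prime of $T$. Applying Lemma \ref{realize} repeatedly, we find a single level $h$, of degree $N$, and arcs $\psi_l$ through the rings $O_l^h$. Since $\m O_l=T^nO_l$, they all have order $Nn$. Moreover $A_{Nl}(\psi_l)=O_l^h$, and the earlier rings of $\psi_l$ are those of $\varphi^h$.

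Proposition \ref{minimum} gives $r_{\psi_n}=Nn\delta\leq Ns$. Since $\rho_{\varphi^h}\geq Ns$, we also have $r_{\psi_s}\geq Ns$. If some $r_{\psi_l}$ equals $Ns$, we are done. Otherwise there is an index $i$, with $n\leq i<s$, such that
$$r_{\psi_i}<Ns<r_{\psi_{i+1}}.$$
Put $B=A_i$ and $\sigma=s-i\geq1$. We have $e(B)=m$, and $\len(O_{i+1}/T)=m$ by Proposition \ref{contact}(i). By Lemma \ref{cone}, $\gr_{\m_i}(B)_{\rm red}$ is a polynomial ring. The class of $T$ in it is nonzero, so it can be taken as a variable. We are therefore in the setting of \ref{setting}, with $O^h_{i+1}=D^h_1$ and
$$G(\psi_i)<\sigma<G(\psi_{i+1}).$$

\smallskip
\emph{Step 2: leaving $\varphi$ at rational times.}
Let $y^{(0)}$ and $\theta_0$ be given by Lemma \ref{endpoint} for $\psi_i$. Enumerate $\Q\cap(0,1]$ as $\theta_1=1,\theta_2,\theta_3,\dots$. Using Lemma \ref{realize}, choose successively higher levels $h_b$, starting above that of $y^{(0)}$, and arcs $\chi_b$ through $D^{h_b}_{\theta_b}$. For $\chi_1$ we take $\psi_{i+1}$, raised to level $h_1$.

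At a fixed level, $w_{\theta_b}$ has a discrete set of values. So finitely many applications of Lemma \ref{dissolve} give an improvement $y^{(b)}$ of $y^{(b-1)}$, at level $h_b$, with
$$w_{\theta_b}(y^{(b)})\geq\min\{G(\chi_b),\sigma+1\}.$$
The functions $g_b(\theta)=\min\{w_\theta(y^{(b)}),\sigma+1\}$ extend to concave functions on $(0,\infty)$. They increase with $b$ to a concave function $g$. By Lemma \ref{dissolve},
\begin{equation}\label{values}
g(\theta_b)=\min\{G(\chi_b),\sigma+1\}\in\Q\qquad\text{for all }b\geq1 .
\end{equation}
In particular $g(1)>\sigma$. By Lemma \ref{endpoint}, $g\leq\sigma$ on $(0,\theta_0]$.

\smallskip
\emph{Step 3: the function $g$ takes the value $\sigma$ at a rational point.}
For every multiple $N'$ of the degree of $h_b$ we have $g_b(j/N')\in\frac1{m!N'}\Z$. So the slopes of $g_b$ between consecutive points $j/N'$ lie in $\frac1{m!}\Z$. Letting $N'$ grow, we see that the one-sided derivatives of $g_b$ lie in $\frac1{m!}\Z$. By concavity they converge to $g'$ wherever $g$ is differentiable, so $g'$ has values in the same discrete set.

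Hence, on each compact subinterval of $(0,1]$, the function $g$ is piecewise affine with finitely many pieces and rational slopes. By (\ref{values}) the constant terms are rational too. It follows that $g(\theta_b)=\sigma$ for some $b\geq1$, and then $G(\chi_b)=\sigma$. As $i\geq n$, the order of $\chi_b$ is $n$ times the degree of $h_b$. Thus
$$\bar r_{\chi_b}=(i+\sigma)/n=q,$$
which proves (2).

\smallskip
For (3), take an arc with kernel $\p$, for instance one given by a Rees valuation of the maximal ideal of $A/\p$. The ring $A[T]_{\p[T]}$ has multiplicity $m$ and is a localization of every $A_i$. By \ref{facts}(b), $m_i=m$ for all $i$. So $\bar r_\varphi=\infty$, and (2) applies. \qed
\end{Parrafo}

\section{The case of algebraic varieties}\label{varsec}

\begin{Parrafo}\label{varieties}{\bf Local presentations and extended sequences.}
Let $X$ be a $d$-dimensional variety over a perfect field $k$, of maximum multiplicity $m>1$, and let $\xi\in\Mm$. For a $k$-homomorphism $\varphi:\mathcal O_{X,\xi}\to K[[t]]$ that is an arc, denote by $\rho^K_\varphi$ and $r^K_\varphi$ the persistence and the order of contact of \cite{BEP2}. They are computed after extending scalars to $K$. The set $\Phi_{X,\xi}$ consists of the finite values of $r_\varphi^K/\nu(\varphi)$.

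We use the following results of \cite{V} and \cite[\S\S2, 3, 5, 6]{BEP2}. They hold in an \'etale neighborhood of $\xi$, which is harmless by \ref{etale}.
\begin{enumerate}
\item[(a)] There are an embedding of $X$ in a smooth scheme and a Rees algebra $\G=\bigoplus I_lW^l$ on it whose singular locus is the locus of multiplicity $m$. This persists under smooth morphisms and under blow ups at smooth centers in that locus.
\item[(b)] There are a finite surjection $\beta:X\to V^{(d)}$ onto a smooth variety and an elimination algebra on $V^{(d)}$. Over the local ring $(S,\n)$ at $\beta(\xi)$, write this algebra as $S[JW^b]$, up to integral closure. Then $J\neq0$ defines $\beta(\Mm)$, and $\ord_\xi^{(d)}(X)=\nub_\n(J)/b$.
\item[(c)] If $\gamma$ is the image of $\varphi$ in $V^{(d)}$, then $\nu(\gamma)=\nu(\varphi)$, $\rho^K_\varphi=\lfloor r^K_\varphi\rfloor$, and
$$r^K_\varphi=\ord_t\varphi(\G)=\ord_t\gamma(J)/b.$$
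Every arc on $S$ lifts to an arc centered at $\xi$, after a finite extension of $K[[t]]$.
\end{enumerate}
Let $L$ be the supremum of $\ord_t\gamma(J)/(b\,\nu(\gamma))$ over the arcs on $S$. If $J$ is $\n$-primary, then $L=1/(b\,\nub_J(\n))$ is rational, and it is attained at a Rees valuation of $J$. Otherwise some arc sends $J$ to zero, and $L=\infty$.
\end{Parrafo}

\begin{Thm}\label{mainvar}
In the setting of \ref{varieties},
$$\Phi_{X,\xi}=\Q\cap[\ord_\xi^{(d)}(X),L].$$
If $\xi$ is closed, then
$$\Phi(\mathcal O_{X,\xi})=\Q\cap[\Hord_X^{(d)}(\xi),L],$$
and $\Phi_{X,\xi}$ is the part of this set attained by arcs whose residue field is algebraic over $k$.
\end{Thm}

\begin{proof}
By (b) and (c), $\Phi_{X,\xi}$ lies in the first interval. Take an arc $\gamma$ on $S$ that attains $L$, and let $n$ be its order. Write $\hat S=k'[[x]]$, with a coefficient field $k'\supset k$. For rational $\theta\geq n$, let $\gamma_\theta$ agree with $\gamma$ on $k'$ and send $x_\mu$ to $\gamma(x_\mu)+a_\mu t^\theta$, where the $a_\mu$ are indeterminates. This is an arc in a root of $t$, and $\ord_t\gamma_\theta(\n)=n$. Taylor's formula with Hasse derivatives gives
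$$\ord_t\gamma_\theta(f)=\min_\alpha\big(\ord_t\gamma(\Delta^\alpha f)+\theta|\alpha|\big).$$
So $\ord_t\gamma_\theta(J)$ is the minimum of finitely many affine functions of $\theta$ with integer coefficients. It equals $n\nub_\n(J)$ at $\theta=n$, and it tends to $\ord_t\gamma(J)$. Every rational value in between is taken at a rational $\theta$. Lifting these arcs to $X$ proves the first equality.

Now let $\xi$ be closed. If $K$ is algebraic over $k$, then $\rho_\varphi=\rho^K_\varphi$ by \ref{etale}. Applying this to all $\varphi_N$ gives $r_\varphi=r^K_\varphi$. Each element of $\Phi_{X,\xi}$ is attained by such an arc. Indeed, prescribing finite values of $\nu(\gamma)$ and $\ord_t\gamma(J)$ defines a constructible set of jets on $V^{(d)}$. If it is not empty, it has a $\bar k$-point, which extends to an arc by smoothness. This proves the last assertion, and shows that $\Phi_{X,\xi}\subset\Phi(\mathcal O_{X,\xi})$.

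Next let $\varphi$ be any arc on $\mathcal O_{X,\xi}$. Since $k$ is perfect, after completion it takes values in some $K[[t]]$ with $K\supset k$. For $j<\rho_\varphi$ the $j$-th center has multiplicity $m$, and its closure is generically smooth. By (a), that center lies in the singular locus of the transform $\bigoplus T^{-jl}I_lW^l$ of $\G$. Therefore $\ord_t\varphi(\G)\geq j+1$, and so $\rho_\varphi\leq r^K_\varphi$. Applying this to all $\varphi_N$ gives $r_\varphi\leq r_\varphi^K$, whence $\bar r_\varphi\leq L$.

Thus $\Phi(\mathcal O_{X,\xi})$ is bounded above by $L$ and contains $\Phi_{X,\xi}$. The second equality now follows from Theorem \ref{main} and the equality $\Sl(\mathcal O_{X,\xi})=\Hord_X^{(d)}(\xi)$ of \cite{BBE2}.
\end{proof}

\begin{Ex}\label{cusp}
Let $X$ be the cusp $y^2=x^3$ over a perfect field of characteristic $2$. Its elimination algebra is generated by $x^2W$ \cite[Example 6.4]{BEP2}, so $\ord^{(1)}_\xi(X)=L=2$.

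Consider the arc $x=a^2t^2$, $y=a^3t^3$, with $a$ transcendental over $k$. The ring $A_2$ is the local ring of $y_2^2=T^2x_2^3$ at the prime $(T,y_2)$, and it has dimension one. The ring $A_3$ is the local ring of $y_3^2=x_2^3$ at $(T)$, and it is regular. So the Nash multiplicity sequence starts with $2,2,2,1$, whereas over $k(a)$ it starts with $2,2,2,2,1$. Since $\nub_\m(y)=3/2$, Propositions \ref{contact}(i) and \ref{minimum} show that the slope is $3/2$. Hence
$$\Phi_{X,\xi}=\{2\},\qquad\Phi(\mathcal O_{X,\xi})=\Q\cap[3/2,2].$$
\end{Ex}

\begin{Ex}
Let $A=\Z_p[[x,y]]/(y^2-px^2)$, which contains no field. Here $\nub_\m(y)=3/2$. An arc of order $2$ with $\dim A_2=1$ has a quadratic residue extension at the third blow up, so its order of contact is at most $3$. Thus the slope is $3/2$. The prime $(x,y)$ has multiplicity $2$, and Theorem \ref{main} gives $\Phi(A)=\Q\cap[3/2,\infty)$.
\end{Ex}

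\end{document}
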